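\documentclass{amsart}
\usepackage{amssymb,enumitem,mathrsfs,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{conj}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{prob}[theorem]{Problem}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Rea}{Re}
\DeclareMathOperator*{\Res}{Res}
\newcommand{\defterm}[1]{\textbf{#1}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ep}{\varepsilon}
\newcommand{\sm}{\setminus}

\title{Elser's Gaussian percolation model exists only in integer dimensions}
\author{Claude}
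\date{Autonomous unpublished manuscript}
\subjclass[2020]{82B43, 05C80, 05C31, 60E05}
\keywords{Percolation, non-integer dimension, spanning tree, nucleus, Wishart distribution, divergent series}

\begin{document}

\begin{abstract}
In Elser's Gaussian percolation model, the dimension $D$ enters only through the weights $\tau(G)^{-D/2}$, where $\tau(G)$ counts the spanning trees of a graph $G$. The model was designed so that $D$ could be treated as a continuous parameter. We prove that these weights come from a random graph if and only if $D$ is a nonnegative integer. For every non-integer $D$, much more fails. No signed measure with a stretched-exponential degree tail produces the weights, at any density. There are also events whose low-density series have coefficients as large as $\exp(m^{1+c})$, so that these series diverge and are not Borel summable of any order. The proof identifies a family of signed measures on graphs whose total variation distinguishes nonnegative integers, negative integers and non-integers.
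\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite connected simple graph with $\tau(G)$ spanning trees, and let $D$ and $x>0$ be real numbers. A \defterm{Gaussian cluster of dimension $D$ and density $x$} is a random rooted graph $(\Gamma,o)$ such that, for every $G$ and every choice of a root in $G$,
\begin{equation}\label{eq:rule}
\E\,\#\{\text{injective homomorphisms } G\to\Gamma \text{ sending the root to } o\}=x^{|V(G)|-1}\,\tau(G)^{-D/2}.
\end{equation}
Elser's percolation model \cite{Elser} provides such a graph for each nonnegative integer $D$. The point of the model is that the right side of \eqref{eq:rule} makes sense for all real $D$.

The same is true of its low-density expansion. A \defterm{nucleus} of $G$ is a nonempty connected subgraph whose vertices meet every edge of $G$. Write $\N(G)$ for the set of nuclei and $\mathscr{C}_m$ for the set of connected simple graphs on $m$ labeled vertices. By a \defterm{class} we mean a family $\A$ of finite connected graphs that is closed under isomorphism. In integer dimension, the probability that the cluster of the origin lies in $\A$ has the expansion
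\begin{equation}\label{eq:series}
\mathsf{P}_\A(x)=\sum_{m\ge1}a_m(\A)\,x^{m-1},\qquad
a_m(\A)=\frac1{m!}\sum_{G\in\mathscr{C}_m}\tau(G)^{-D/2}\sum_{N\in\N(G)\cap\A}(-1)^{|E(G)|-|E(N)|}\,|V(N)|,
\end{equation}
and for other $D$ this formula is taken as the definition. We show that the continuation obtained in this way is not a percolation model, even if negative probabilities are allowed.

\begin{theorem}\label{thm:main}
Let $D\in\R$ and $x>0$.
\begin{enumerate}[label=(\alph*)]
\item\label{main:exist} A Gaussian cluster of dimension $D$ and density $x$ exists if and only if $D$ is a nonnegative integer. In that case every series $\mathsf{P}_\A$ has radius of convergence at least $1/(2e)$.
\item\label{main:signed} If $D\notin\Z$, then \eqref{eq:rule} is not satisfied by any signed measure $\mathbf P$ on rooted graphs such that $\int\exp((\deg o)^\ep)\,d|\mathbf P|<\infty$ for some $\ep>0$.
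\item\label{main:diverge} If $D\notin\Z$, then there is a class $\A$ such that $|a_m(\A)|\ge\exp(m^{1.0005})$ for all large $m$. In particular, $\mathsf{P}_\A$ has radius of convergence zero, and so do its Borel transforms of all orders.
\end{enumerate}
\end{theorem}

The obstruction is already visible among the neighbors of the root. For a simple graph $H$ on $[n]=\{1,\dots,n\}$, with Laplacian matrix $L_H$, put
\begin{equation}\label{eq:mu}
t(H)=\det(I+L_H)^{-D/2},\qquad
\mu_n(H)=\sum_{H'\supseteq H}(-1)^{|E(H')|-|E(H)|}\,t(H'),\qquad
\|\mu_n\|=\sum_H|\mu_n(H)|,
\end{equation}
where the sums run over simple graphs on $[n]$. According to \eqref{eq:rule}, the number $\mu_n(H)$ should be the probability that $n$ neighbors of the root induce $H$. Theorem~\ref{thm:main} follows from a trichotomy for the total variation $\|\mu_n\|$.

\begin{theorem}\label{thm:tv}
Let $D\in\R$.
\begin{enumerate}[label=(\alph*)]
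\item\label{tv:pos} If $D$ is a nonnegative integer, then $\|\mu_n\|=1$ for all $n$.
\item\label{tv:neg} If $D$ is a negative integer, then
\[\frac12\le\limsup_{n\to\infty}\frac{\log\|\mu_n\|}{n\log n}\le\left\lceil\frac{|D|}2\right\rceil.\]
\item\label{tv:non} If $D$ is at distance $\delta>0$ from $\Z$, then $\|\mu_n\|\ge\exp(n^{1.001})$ for all $n\ge(C+10|D|+\log(1/\delta))^{1000}$, where $C$ is an absolute constant.
\end{enumerate}
\end{theorem}

We have not tried to optimize the exponents. One limitation should be stated at once. The class in Theorem~\ref{thm:main}\ref{main:diverge} depends on the shapes of clusters and not only on their sizes. We do not decide whether the coarser series that record only cluster size converge; see \S\ref{sec:future}.

Before turning to the proof, we recall where the problem comes from. Continuing a statistical model in its dimension is a standard device in physics; for lattice models it goes back to Fisher and Gaunt \cite{FG}. Elser \cite{Elser} observed that Gaussian connection probabilities make the continuation completely explicit. Dorpalen-Barry, Hettle, Livingston, Martin, Nasr, Vega and Whitlatch \cite{DHL} proved his conjecture on the signs of the sums over nuclei that appear in the expansion, and their work was refined by Grinberg \cite{Grinberg} and by Chakraborty, Mondal, Mukherjee and Saha \cite{CMMS}. These results concern one graph at a time and do not involve $D$. For integer $D$ the model is a random connection model, and it is well understood when $D$ is large \cite{HHLM,DH}. We know of no earlier result on whether it exists for other values of $D$.

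The closest earlier work concerns Gram matrices. Gindikin \cite{Gindikin} determined the parameters for which Wishart distributions exist, and Sokal \cite{Sokal} showed that for the excluded small parameters they are not even complex measures. Scott and Sokal \cite{SS} deduced that $-\beta$th powers of spanning tree polynomials are completely monotone for all graphs only when $2\beta$ is a nonnegative integer; see also Br\"and\'en \cite{Branden}. These theorems use arbitrary real edge weights. In Elser's model only simple graphs can be observed, and each $\mu_n$ is a perfectly good finite signed measure, so the issue is its growth in $n$. In field theory, Hogervorst, Rychkov and van Rees \cite{HRR} found that unitarity fails in non-integer dimension. Growth conditions also force a formal dimension to be an integer in the work of Deligne \cite{Deligne} and Schrijver \cite{Schrijver}. As in several of these arguments, our basic witness is a determinant that is too large for the dimension.

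The approach is to single out $k$ of the $n$ vertices and to use the others to measure functions of their formal Gram matrix $X$. In non-integer dimension the formal law of $X$ is supported on all positive semidefinite matrices, including those whose rank is far greater than $D$. At such a matrix, a bounded test applied to one further vertex can have an enormous formal expectation $U(X)$ (Proposition~\ref{prop:U}). Repeating the test on many vertices produces a high power of $U$. The difficulty is to rule out cancellation when this power is integrated against the formal law of $X$. We remove the cancellation by building a close approximation to $(\det X)^k$ out of long paths (Proposition~\ref{prop:det}). Multiplication by $(\det X)^k$ turns the formal law into a probability measure times a constant, and this constant is nonzero when $D\notin\Z$.

The paper is organized as follows. Section~\ref{sec:prelim} reviews the model and Wishart measures, and proves Theorem~\ref{thm:tv}\ref{tv:pos}. Section~\ref{sec:cycles} treats cycles, which already give Theorem~\ref{thm:main}\ref{main:exist}, and proves Theorem~\ref{thm:tv}\ref{tv:neg}. Sections~\ref{sec:gadgets} and~\ref{sec:one} construct the two test functions just described. The main theorems are completed in Sections~\ref{sec:proof-tv} and~\ref{sec:proof-main}, and Section~\ref{sec:future} lists open problems.

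\section{Preliminaries}\label{sec:prelim}

All graphs are simple. Throughout the paper we write $\alpha=D/2$.

\subsection{Elser's model and the measures $\mu_n$}

Let $D$ be a nonnegative integer, and let $\lambda$ be $\pi^{-D/2}$ times Lebesgue measure on $\R^D$. (For $D=0$ this is a single point of mass~1.) Take a Poisson process of intensity $x\lambda$, add a point $o$ at the origin, and join each pair of points $z,z'$ independently with probability $g(z-z')=e^{-|z-z'|^2}$. If $G\in\mathscr{C}_m$ and $z_1=0$, then Gaussian integration and the matrix-tree theorem give
\begin{equation}\label{eq:kirchhoff}
\int\prod_{ij\in E(G)}g(z_i-z_j)\,d\lambda(z_2)\cdots d\lambda(z_m)=\tau(G)^{-\alpha}.
\end{equation}
By the multivariate Mecke formula \cite[Chapter~4]{LP}, the cluster of $o$ therefore satisfies \eqref{eq:rule}. The next proposition is Elser's expansion, together with a simple bound.

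\begin{prop}\label{prop:converge}
If $D$ is a nonnegative integer, then $|a_m(\A)|\le(2e)^m$ for every class $\A$. For $0<x<1/(2e)$, the sum $\mathsf{P}_\A(x)$ is the probability that the cluster of $o$ lies in $\A$.
\end{prop}

\begin{proof}
By the Mecke formula, that probability equals
\[
\sum_{k\ge1}\frac{x^{k-1}}{(k-1)!}\int\sum_{N\in\mathscr{C}_k\cap\A}\ \prod_{ij\in E(N)}g(z_i-z_j)\prod_{ij\notin E(N)}\bigl(1-g(z_i-z_j)\bigr)\,e^{-xV(z)}\,d\lambda(z_2)\cdots d\lambda(z_k),
\]
where $V(z)=\int\bigl(1-\prod_{i\le k}(1-g(y-z_i))\bigr)\,d\lambda(y)$ lies in $[0,k]$. The sum over $N$ is at most the expected number of spanning trees on $z_1,\dots,z_k$, whose integral is $k^{k-2}$. After expanding the exponential, the terms of order $x^{m-1}$ thus have total absolute value at most $\sum_k k^{m-1}/(k!\,(m-k)!)\le(2e)^m$. Now expand all the products. Each factor $V$ contributes a new vertex joined to a nonempty subset of $V(N)$, and each edge outside $N$ contributes a minus sign. Applying \eqref{eq:kirchhoff} gives \eqref{eq:series}.
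\end{proof}

From now on $D$ is any real number. The \defterm{cone} $\hat H$ over a graph $H$ is obtained by adding a root adjacent to every vertex. By the matrix-tree theorem, $t(H)=\tau(\hat H)^{-\alpha}$. By M\"obius inversion, $\mu_n$ is the unique signed measure on graphs on $[n]$ with
\begin{equation}\label{eq:moments}
\sum_{H'\supseteq H}\mu_n(H')=t(H)\qquad\text{for all }H.
\end{equation}
Taking $H$ edgeless shows that $\mu_n$ has total mass~1. Adding an isolated vertex does not change $t(H)$, so $\mu_n$ is the image of $\mu_{n+1}$ under deletion of the last vertex. Hence $\|\mu_n\|$ is nondecreasing in $n$.

\begin{prop}\label{prop:tuples}
Let $\mathbf P$ be a signed measure on rooted graphs that satisfies \eqref{eq:rule}, and suppose that $\deg o$ has finite moments under $|\mathbf P|$. Then
\[x^n\|\mu_n\|\le\int(\deg o)^n\,d|\mathbf P|.\]
If $\mathbf P$ is a probability measure, then $\mu_n\ge0$ and $\|\mu_n\|=1$.
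\end{prop}

\begin{proof}
Let $Y_H$ count the ordered $n$-tuples of distinct neighbors of $o$ that induce the graph $H$ on $[n]$. Applying \eqref{eq:rule} to $\hat H$ gives $\int\sum_{H'\supseteq H}Y_{H'}\,d\mathbf P=x^nt(H)$. By \eqref{eq:moments}, we get $\int Y_H\,d\mathbf P=x^n\mu_n(H)$. Both claims follow, since $Y_H\ge0$ and $\sum_HY_H\le(\deg o)^n$.
\end{proof}

For a probability measure the moment hypothesis follows from \eqref{eq:rule} applied to stars. In particular, Theorem~\ref{thm:tv}\ref{tv:pos} holds.

\begin{example}\label{ex:claw}
The graphs on three vertices with $0,1,2,3$ edges have $\det(I+L_H)=1,3,8,16$. The formal probability that three neighbors of the root are pairwise nonadjacent is therefore
\[1-3\cdot3^{-\alpha}+3\cdot8^{-\alpha}-16^{-\alpha}=\alpha\log\frac{27}{32}+O(\alpha^2),\]
which is negative for small $D>0$.
\end{example}

\subsection{Wishart measures}

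Let $\Omega$ be the cone of real positive semidefinite $k\times k$ matrices. We use the entries $X_{ij}$ with $i\le j$ as coordinates on real or complex symmetric matrices, and write $\|X\|=\max|X_{ij}|$. For $s>(k-1)/2$, the \defterm{Wishart measure} $w_s$ is the probability measure on $\Omega$ with density
\[
\frac{(\det X)^{s-(k+1)/2}\,e^{-\tr X}}{\Gamma_k(s)},\qquad \Gamma_k(s)=\pi^{k(k-1)/4}\prod_{i=0}^{k-1}\Gamma(s-i/2).
\]
Whenever $I+Q$ is positive definite, it satisfies \cite[\S2.1]{Muirhead}
\begin{equation}\label{eq:laplace}
\int e^{-\tr QX}\,dw_s(X)=\det(I+Q)^{-s}.
\end{equation}

We need a substitute for $w_\alpha$ when $\alpha$ is small. Let $\partial$ be the symmetric matrix of operators $\partial_{ij}=\frac{1+\delta_{ij}}2\,\partial/\partial X_{ij}$, so that $\partial_{ij}e^{-\tr QX}=-Q_{ij}e^{-\tr QX}$. Assume that $|\alpha|\le k/4$. If $f$ is a finite sum of functions $P(X)e^{-\tr QX}$, with $P$ a polynomial and $Q\in\Omega$, set
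\begin{equation}\label{eq:R}
\RR(f)=\int\det(I-\partial)^kf\;dw_{\alpha+k}.
\end{equation}
This is the classical Riesz distribution, tilted by $e^{-\tr X}$. Part (b) below is the symmetric form of Cayley's identity.

\begin{prop}\label{prop:riesz}
Let $f$ be a linear combination of functions $e^{-\tr QX}$ with $Q\in\Omega$.
\begin{enumerate}[label=(\alph*)]
\item\label{riesz:exp} $\RR(e^{-\tr QX})=\det(I+Q)^{-\alpha}$.
\item\label{riesz:det} $\RR\bigl((\det X)^kf\bigr)=\gamma(\alpha)\int f\,dw_{\alpha+k}$, where $\gamma(s)=\prod_{i=0}^{k-1}\prod_{j=0}^{k-1}(s-i/2+j)$.
\end{enumerate}
\end{prop}

\begin{proof}
Part (a) follows from \eqref{eq:laplace}, for all $Q$ with $I+Q$ positive definite. Differentiating it in $Q$ gives
\[\RR\bigl((\det X)^ke^{-\tr QX}\bigr)=\det(-\partial_Q)^k\det(I+Q)^{-\alpha}.\]
For $s>(k-1)/2$ we have $(\det X)^k\,dw_s=\gamma(s)\,dw_{s+k}$, so
\[\det(-\partial_Q)^k\det(I+Q)^{-s}=\gamma(s)\det(I+Q)^{-s-k}.\]
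After division by $\det(I+Q)^{-s}$, both sides are polynomials in $s$. The identity therefore holds at $s=\alpha$, and (b) follows from \eqref{eq:laplace}.
\end{proof}

\begin{remark}\label{rem:early}
If $n<D+1$, then $w_\alpha$ exists on $n\times n$ matrices. Sample $X$ from it, and join $i$ to $j$ independently with probability $\exp(-X_{ii}-X_{jj}+2X_{ij})$. By \eqref{eq:laplace} and \eqref{eq:moments}, the resulting graph has law $\mu_n$. Thus no negative value of $\mu_n$ occurs before $n\ge D+1$.
\end{remark}

\section{Cycles and negative integers}\label{sec:cycles}

Cycles give a short proof that $D$ must be a nonnegative integer. The idea, familiar from the theory of graph limits \cite{Lovasz}, is that cycle densities are power sums of eigenvalues. Here the second eigenvalue has multiplicity $D$.

\begin{prop}\label{prop:cycles}
If $D$ is not a nonnegative integer, then $\limsup_n(\log\|\mu_n\|)/(n\log n)\ge1/2$.
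\end{prop}

\begin{proof}
Let $\phi$ be the golden ratio and put $\lambda_i=\phi^{-D-2i}$. For the cycle $C_j$ we have
\[\det(I+L_{C_j})=\prod_{i=1}^{j}\bigl(3-2\cos(2\pi i/j)\bigr)=(\phi^j-\phi^{-j})^2,\]
so that
\[t(C_j)=\phi^{-Dj}(1-\phi^{-2j})^{-D}=\lambda_0^j+D\lambda_1^j+O(\lambda_2^j).\]
Let $A_H$ be the adjacency matrix of $H$, and set $e_0=1$ and $e_n=\sum_H\mu_n(H)\det A_H$. Expand the determinant over permutations and apply \eqref{eq:moments}. Since $t$ is multiplicative over components, the exponential formula gives
\[
\sum_{n\ge0}e_n\frac{s^n}{n!}=\exp\Bigl(-t(K_2)\frac{s^2}2+\sum_{j\ge3}(-1)^{j-1}t(C_j)\frac{s^j}j\Bigr)=(1+\lambda_0s)(1+\lambda_1s)^De^{\Theta(s)},
\]
where $\Theta$ is holomorphic for $|s|<1/\lambda_2$. The right side is singular at $s=-1/\lambda_1$. Hence $|e_n|\ge n!\,(\lambda_1/2)^n$ for infinitely many $n$. On the other hand, Hadamard's inequality gives $|e_n|\le n^{n/2}\|\mu_n\|$.
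\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tv}\ref{tv:neg}]
The lower bound is Proposition~\ref{prop:cycles}. For the upper bound, call the function $H\mapsto\sum_{H'\supseteq H}\mu(H')$ the \defterm{moment function} of a signed measure $\mu$. Let $\mu'$ be the image of $\mu$ under deletion of a fixed edge $e$. The moment function of $\mu-\mu'$ is that of $\mu$ multiplied by $\mathbf 1[e\in E(H)]$. So multiplying a moment function by this indicator at most doubles the total variation.

The function $\tau(\hat H)$ is a sum of $(n+1)^{n-1}$ products of at most $n-1$ such indicators, one product for each spanning tree of $\hat K_n$. Let $p=\lceil|D|/2\rceil$. Then $t(H)$ is $\tau(\hat H)^p$ times the corresponding function in dimension $D+2p\in\{0,1\}$, where the total variation is~1. Therefore $\|\mu_n\|\le(2n+2)^{p(n-1)}$.
\end{proof}

Growth of order $\sqrt{n!}$ is too slow to make a series diverge, because a vertex has $n$ neighbors with probability of order $x^n/n!$. The rest of the paper shows that non-integer dimensions are much worse.

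\section{Gadgets and observables}\label{sec:gadgets}

In Sections~\ref{sec:gadgets}--\ref{sec:proof-tv} we fix an integer $r$ and set
\begin{equation}\label{eq:params}
d=r^{35},\qquad k=2d^4,\qquad \ell=k^4,\qquad \nu=2k^7,\qquad \rho=5^{-k}.
\end{equation}
We assume that $r$ exceeds a sufficiently large absolute constant and that $|D|\le r/10$. Thus $|\alpha|\le r/20$. Numerical inequalities between the quantities in \eqref{eq:params} are asserted for large $r$.

A \defterm{gadget} is a graph $F$ on $[k]\sqcup V$ with no edges inside $[k]$. The vertices in $[k]$ are \defterm{terminals}, and those in $V$ are \defterm{internal}. Add $1$ to the diagonal entries of $L_F$ indexed by $V$, and write the result in block form as $\left(\begin{smallmatrix}M&B\\B^{\mathsf T}&N_F\end{smallmatrix}\right)$. This matrix is positive semidefinite and $N_F$ is positive definite, so the Schur complement $Q_F=M-BN_F^{-1}B^{\mathsf T}$ lies in $\Omega$. Put
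\[f_F(X)=(\det N_F)^{-\alpha}\,e^{-\tr Q_FX}.\]
For integer $D\ge0$, this is the probability that $F$ is present when the terminals have Gram matrix $X$ and the internal vertices are independent neighbors of the origin.

Isolated internal vertices do not affect $f_F$. If $F$ and $F'$ have disjoint sets of internal vertices, then $f_{F\cup F'}=f_Ff_{F'}$. Since $\det(I+L_F)=\det N_F\cdot\det(I+Q_F)$, Proposition~\ref{prop:riesz}\ref{riesz:exp} gives
\begin{equation}\label{eq:Rt}
\RR(f_F)=t(F).
\end{equation}

\begin{definition}
A function $f$ is a \defterm{$(v,K)$-observable} if $f=\sum_Fc_Ff_F$, where $F$ ranges over the gadgets on a common set $V$ of $v$ internal vertices, and $\bigl|\sum_{F\subseteq H}c_F\bigr|\le K$ for every graph $H$ on $[k]\sqcup V$.
\end{definition}

\begin{prop}\label{prop:obs}
Let $f$ be a $(v,K)$-observable and $f'$ a $(v',K')$-observable.
\begin{enumerate}[label=(\alph*)]
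\item The sum $f+f'$ is a $(\max(v,v'),K+K')$-observable, and the product $ff'$ is a $(v+v',KK')$-observable.
\item\label{obs:bound} $|\RR(f)|\le K\,\|\mu_{k+v}\|$.
\end{enumerate}
\end{prop}

\begin{proof}
For the sum, use the same internal vertices for $f$ and $f'$, adding isolated ones if necessary. For the product, use disjoint sets of internal vertices; the sum in the definition then factors. For (b), equations \eqref{eq:Rt} and \eqref{eq:moments} give
\[\RR(f)=\sum_Fc_F\,t(F)=\sum_H\mu_{k+v}(H)\sum_{F\subseteq H}c_F.\qedhere\]
\end{proof}

We will use two kinds of gadgets.

\begin{example}\label{ex:gadgets}
\begin{enumerate}[label=(\alph*)]
\item\label{ex:star} For $T\subseteq[k]$, the \defterm{star} has one internal vertex, adjacent exactly to $T$. Its function is
\[f_T(X)=(1+|T|)^{-\alpha}e^{-\tr Q_TX},\qquad Q_T=\diag(\mathbf 1_T)-\frac{\mathbf 1_T\mathbf 1_T^{\mathsf T}}{1+|T|}.\]
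If $X$ is the Gram matrix of $z_1,\dots,z_k\in\R^r$, then completing the square gives
\begin{equation}\label{eq:star}
f_T(X)=(1+|T|)^{r/2-\alpha}\,\pi^{-r/2}\int_{\R^r}e^{-|y|^2}\prod_{i\in T}e^{-|y-z_i|^2}\,dy.
\end{equation}
\item\label{ex:path} Consider a \defterm{path} from terminal $i$ to terminal $j$ through $p\ge2$ internal vertices, allowing $i=j$. Here $N_F$ is tridiagonal, with $3$ on the diagonal and $-1$ beside it. Its determinant $\Delta_p$ satisfies $\Delta_0=1$, $\Delta_1=3$ and $\Delta_{p+1}=3\Delta_p-\Delta_{p-1}$. Consequently
\[2\Delta_p\le\Delta_{p+1}\le3\Delta_p,\qquad \Delta_p^2-\Delta_{p-1}\Delta_{p+1}=1.\]
The diagonal corner entries of $N_F^{-1}$ are $\Delta_{p-1}/\Delta_p$, and the other two corner entries are $1/\Delta_p$. So the function of the path is
\[f^{(p)}_{ij}(X)=\Delta_p^{-\alpha}\exp\bigl(-c_p(X_{ii}+X_{jj})+2X_{ij}/\Delta_p\bigr),\qquad c_p=1-\Delta_{p-1}/\Delta_p.\]
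Note that $c_p\in[\frac12,1]$ and $c_p-c_{p+1}=1/(\Delta_p\Delta_{p+1})$.
\end{enumerate}
\end{example}

A long path depends almost linearly on $X_{ij}$. This lets us observe a determinant.

\begin{prop}\label{prop:det}
Let $\ep=1/\Delta_\ell\le2^{-k^4}$ and $h(X)=e^{-2kc_\ell\tr X}$. There is an entire function $\Xi$ such that $h\,\Xi$ is a $(2k^6,e^{k^7})$-observable and, for every complex symmetric $X$,
\[\bigl|\Xi(X)-(\det X)^k\bigr|\le\ep\,\bigl(16k(1+\|X\|)^2\bigr)^{k^2}e^{2\ep k^2\|X\|}.\]
\end{prop}

\begin{proof}
Put $\ep'=1/\Delta_{\ell+1}\le\ep/2$, and define
\[
\tilde X_{ij}=\frac{\exp(2\ep X_{ij})-\exp\bigl(2\ep'X_{ij}+\ep\ep'(X_{ii}+X_{jj})\bigr)}{2(\ep-\ep')},\qquad \Xi(X)=(\det\tilde X)^k.
\]
By Example~\ref{ex:gadgets}\ref{ex:path},
\[
e^{-c_\ell(X_{ii}+X_{jj})}\tilde X_{ij}=\frac{\Delta_\ell^\alpha f^{(\ell)}_{ij}-\Delta_{\ell+1}^\alpha f^{(\ell+1)}_{ij}}{2(\ep-\ep')}.
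\]
The two coefficients have total absolute value at most $2\cdot3^{\ell+|\alpha|(\ell+1)}\le e^{r\ell}$, so this is an $(\ell+1,e^{r\ell})$-observable. The determinant of the matrix with these entries is $e^{-2c_\ell\tr X}\det\tilde X$, and its $k$th power is $h\,\Xi$. By Proposition~\ref{prop:obs}, that power is a $(k^2(\ell+1),(k!)^ke^{r\ell k^2})$-observable. The two parameters are at most $2k^6$ and $e^{k^7}$.

Both exponents in the definition of $\tilde X_{ij}$ have modulus at most $2\ep\|X\|$, and the denominator is at least $\ep$. The inequality $|e^u-1-u|\le\frac12|u|^2e^{|u|}$ therefore gives
\[
|\tilde X_{ij}-X_{ij}|\le\ep\bigl(\|X\|+4\|X\|^2e^{2\ep\|X\|}\bigr)\le\ep E,\qquad\text{where } E=4(1+\|X\|)^2e^{2\ep\|X\|}.
\]
All entries of $X$ and $\tilde X$ have modulus at most $2E$, and $(\det X)^k$ is a signed sum of $(k!)^k$ monomials of degree $k^2$. So the error is at most $(k!)^k\,k^2\,\ep\,(2E)^{k^2}\le\ep(4kE)^{k^2}$.
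\end{proof}

\section{A large one-vertex observable}\label{sec:one}

In a genuine probability model, a $(1,1)$-observable is the expectation of a random variable bounded by~1. We now show that this bound fails badly at Gram matrices of rank much larger than $D$. The test we use looks only at how many neighbors the internal vertex has in each half of $[k]$.

We first need to approximate complex powers $u^\zeta$ by polynomials. The contour integral below is of the kind used in proofs of M\"untz's theorem; see \cite[Chapter~4]{BE}.

\begin{prop}\label{prop:interp}
Let $\zeta$ be a non-real number with $\Rea\zeta=r$ and $|\zeta|\le r^5$. There are numbers $b_1,\dots,b_d$ and a complex measure $\kappa$ on the imaginary axis, with $\int|1+z|^r\,d|\kappa|\le r^{-9r}$, such that
\[\sum_{n=1}^db_nf(n)=f(\zeta)+\int f\,d\kappa\]
for every $f$ that is holomorphic and $O(|1+z|^r)$ on the half-plane $\Rea z\ge0$.
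\end{prop}

\begin{proof}
Let
\[B(z)=\prod_{n=1}^d\frac{z-n}{z+n},\qquad K(z)=\frac{B(\zeta)}{B(z)}\Bigl(\frac{1+\zeta}{1+z}\Bigr)^{r+2}\frac1{z-\zeta}.\]
The poles of $K$ in the half-plane are $\zeta$ and $1,\dots,d$. They are simple, the residue at $\zeta$ is~1, and $fK=O(|z|^{-3})$ at infinity. The residue theorem gives the stated identity with $b_n=-\Res_{z=n}K$ and $d\kappa=K(iy)\,dy/2\pi$.

Since $|B(iy)|=1$ and $|iy-\zeta|\ge1$, we have $\int|1+z|^r\,d|\kappa|\le|B(\zeta)|\,|1+\zeta|^{r+2}$. Every factor of $B(\zeta)$ has modulus at most~1, and for $n\ge r^5$,
\[\Bigl|\frac{\zeta-n}{\zeta+n}\Bigr|^2=1-\frac{4nr}{|\zeta+n|^2}\le e^{-r/n}.\]
Hence $|B(\zeta)|\le(r^5/d)^{r/2}=r^{-15r}$. Finally, $|1+\zeta|^{r+2}\le r^{6r}$.
\end{proof}

\begin{prop}\label{prop:U}
There is a $(1,1)$-observable $U$, real on real matrices, with the following properties.
\begin{enumerate}[label=(\alph*)]
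\item\label{U:bound} $|U(X)|\le4^k$ for $X\in\Omega$.
\item\label{U:lip} $|U(X+Z)-U(X)|\le1/\nu$ for $X\in\Omega$ and complex symmetric $Z$ with $\|Z\|\le\rho$.
\item\label{U:large} $|U(X_0)|\ge e^{2r}$ for some $X_0\in\Omega$ with $\tr X_0\le2k$.
\end{enumerate}
\end{prop}

\begin{proof}
Any function $\psi$ on subsets of $[k]$ can be written uniquely as $\psi(S)=\sum_{T\subseteq S}c_T$. Set $U_\psi=\sum_Tc_Tf_T$. If $|\psi|\le1$, then $U_\psi$ is a $(1,1)$-observable and $|c_T|\le2^{|T|}$. For $X\in\Omega$ this gives
\[\sum_T|c_T|f_T(X)\le3^k(1+k)^{|\alpha|}\le4^k,\]
which is (a). If $\|Z\|\le\rho$, then $|\tr Q_TZ|\le2k\rho$, so $|f_T(X+Z)-f_T(X)|\le4k\rho f_T(X)$. Since $4k\rho\,4^k\le1/\nu$, we obtain (b). It remains to choose a real $\psi$ that satisfies (c).

\smallskip
\emph{Step 1: a random Gram matrix.}
Split $[k]$ into halves $I_1$ and $I_2$. Put $z_i=0$ for $i\in I_1$. For $i\in I_2$, let the $z_i\in\R^r$ be independent, with density proportional to $e^{-r|z|^2}$. Let $X$ be the Gram matrix of $z_1,\dots,z_k$, and put $\theta=r/(r+1)$. For $i\in I_2$ we have $\E\,e^{-|y-z_i|^2}=\theta^{r/2}e^{-\theta|y|^2}$. So \eqref{eq:star} gives
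\begin{equation}\label{eq:Psi}
\E f_T(X)=\Psi(|T\cap I_1|,|T\cap I_2|),\qquad\text{where }\ \Psi(p,q)=\frac{(1+p+q)^{r/2-\alpha}}{(1+p+\theta q)^{r/2}}\;\theta^{rq/2}.
\end{equation}
The function $\Psi$ is holomorphic for $\Rea p,\Rea q\ge0$, and there it satisfies $|\Psi(p,q)|\le(2\,|1+p|\,|1+q|)^r$.

Now choose a point at which the numerator is large and the denominator is not, namely
\[\zeta_1=r-ir^4,\qquad \zeta_2=r+ir^3(r+1).\]
Here $1+\zeta_1+\theta\zeta_2$ is real and lies in $[1,3r]$, while $|1+\zeta_1+\zeta_2|\ge r^3$ and $|\theta^{r\zeta_2/2}|\ge e^{-r/2}$. Since $r/2-\alpha\ge0.45r$,
\[|\Psi(\zeta_1,\zeta_2)|\ge r^{1.35r}(3er)^{-r/2}\ge r^{0.8r}.\]

\smallskip
\emph{Step 2: polynomials.}
Apply Proposition~\ref{prop:interp} at $\zeta_1$ and at $\zeta_2$, obtaining coefficients $b_p$ and $b'_q$. Let $P_1(u)=\sum_pb_pu^p$ and $P_2(u)=\sum_qb'_qu^q$. Taking $f(z)=u^z$ shows that $|P_1|,|P_2|\le2$ on $[0,1]$. Next apply the proposition to each variable of $\Psi$ in turn. Each of the three error terms is at most $2^rr^{-9r}r^{6r}$, so
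\begin{equation}\label{eq:big}
\Bigl|\sum_{p,q}b_pb'_q\,\Psi(p,q)\Bigr|\ge r^{0.8r}-1.
\end{equation}

\smallskip
\emph{Step 3: a bounded test.}
Let $m=k/2=d^4$, and consider the Bernstein operator
\[(\mathsf BP)(u)=\sum_{j=0}^m\binom mju^j(1-u)^{m-j}P(j/m).\]
It preserves the space of polynomials of degree at most $d$. Use the supremum norm on $[0,1]$, and recall Markov's inequality $\|P'\|_\infty\le2d^2\|P\|_\infty$ on this space \cite[Chapter~5]{BE}. Together with Taylor's theorem, it gives
\[\|\mathsf BP-P\|_\infty\le\frac{\|P''\|_\infty}{8m}\le\frac12\|P\|_\infty.\]
So $\mathsf B$ is invertible on this space, and its inverse has norm at most~2. Put $\tilde P_i=\mathsf B^{-1}P_i$ and
\[\psi(S)=\frac1{16}\,\tilde P_1\Bigl(\frac{|S\cap I_1|}m\Bigr)\,\tilde P_2\Bigl(\frac{|S\cap I_2|}m\Bigr).\]
Then $|\psi|\le1$. Let $S$ contain each element of $I_1$ with probability $u$ and each element of $I_2$ with probability $v$, independently. Computing the mean of $\psi(S)$ in two ways gives
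\[\sum_Tc_T\,u^{|T\cap I_1|}v^{|T\cap I_2|}=\frac1{16}P_1(u)P_2(v).\]
Comparing coefficients and using \eqref{eq:Psi}, we find that $\E\,U_\psi(X)=\frac1{16}\sum_{p,q}b_pb'_q\Psi(p,q)$. Replace $\psi$ by its real or imaginary part, whichever gives the larger value, and call the resulting observable $U$. By \eqref{eq:big},
\[|\E\,U(X)|\ge(r^{0.8r}-1)/32\ge e^{2r}+1.\]

Finally, $\E\,e^{\tr X}=(1-1/r)^{-rk/4}\le2^{k/2}$. The event $\{\tr X>2k\}$ thus has probability at most $2^{k/2}e^{-2k}\le4^{-k}$, and by (a) it contributes at most~1 to $\E\,U(X)$. This proves (c).
\end{proof}

\section{Proof of Theorem~\ref{thm:tv}}\label{sec:proof-tv}

Parts \ref{tv:pos} and \ref{tv:neg} were proved in Sections~\ref{sec:prelim} and~\ref{sec:cycles}. For part \ref{tv:non} we test $\mu_n$ against the observable $h\,\Xi\,U^\nu$. Since $\nu$ is even, the integral
\[J=\int h\,U^\nu\,dw_{\alpha+k}\]
has a nonnegative integrand. We show that $J$ is large, and that replacing $\Xi$ by $(\det X)^k$ causes an error that is small relative to $J$. Neither step requires any knowledge of where $|U|$ attains its maximum.

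\begin{prop}\label{prop:J}
$J\ge\exp(2rk^7-6k^3)$.
\end{prop}

\begin{proof}
Consider the matrices $X=X_0+\frac\rho2I+Z$, where $Z$ is real symmetric and $\|Z\|\le\rho/(4k)$. They form a set of volume $(\rho/2k)^{k(k+1)/2}\ge e^{-2k^3}$. On this set $\|X-X_0\|\le\rho$ and $\tr X\le3k$, and all eigenvalues of $X$ are at least $\rho/4$. By Proposition~\ref{prop:U}, we also have $|U(X)|\ge e^{2r}-1\ge e^r$.

The exponent of $\det X$ in the density of $w_{\alpha+k}$ lies in $[0,k]$, so that factor is at least $(\rho/4)^{k^2}\ge e^{-2k^3}$. Moreover $\Gamma_k(\alpha+k)\le e^{k^3}$ and $h(X)e^{-\tr X}\ge e^{-k^3}$. Multiplying these bounds gives $J\ge e^{r\nu-6k^3}$.
\end{proof}

\begin{prop}\label{prop:error}
Let $\mathcal E=h\cdot\bigl(\Xi-(\det X)^k\bigr)\cdot U^\nu$. Then $|\RR(\mathcal E)|\le\ep\,e^{4k^3}(2+J)$.
\end{prop}

\begin{proof}
Fix $X\in\Omega$ and write $s=\tr X$. Let $Z$ be complex symmetric with $\|Z\|\le\rho$. Then $\|X+Z\|\le s+1$ and $|h(X+Z)|\le2h(X)$. By Proposition~\ref{prop:U}\ref{U:lip},
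\[|U(X+Z)|^\nu\le(|U(X)|+1/\nu)^\nu\le e\,(1+U(X)^\nu).\]
Combining these with Proposition~\ref{prop:det} yields
\[|\mathcal E(X+Z)|\le\ep\,e^{k^3}\,\omega(s)\,h(X)\,(1+U(X)^\nu),\qquad\text{where }\omega(s)=(s+2)^{2k^2}e^{2\ep k^2s}.\]

The operator $\det(I-\partial)^k$ is a sum of at most $(2^kk!)^k$ partial derivatives. Each has order at most $k^2$ and a coefficient of modulus at most~1. Apply Cauchy's estimates on the polydisc $\|Z\|\le\rho$. Since $(2^kk!)^k\,(k^2)!\,\rho^{-k^2}\le e^{2k^3}$, we get
\begin{equation}\label{eq:pointwise}
\bigl|\det(I-\partial)^k\mathcal E(X)\bigr|\le\ep\,e^{3k^3}\,\omega(s)\,h(X)\,(1+U(X)^\nu).
\end{equation}

By \eqref{eq:R}, it remains to integrate \eqref{eq:pointwise} against the probability measure $w_{\alpha+k}$. Where $s\le k^9$, we have $\omega(s)\le e^{k^3}$ and $h\le1$. This region therefore contributes at most $\ep e^{4k^3}(1+J)$. Where $s>k^9$, we have $\omega(s)\le e^s$ and $h(X)\le e^{-ks}$, while $1+U^\nu\le2\cdot16^{k^8}$ by Proposition~\ref{prop:U}\ref{U:bound}. The product of these three bounds is at most~1, so this region contributes at most $\ep e^{3k^3}$.
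\end{proof}

So far we have not assumed that $D$ is a non-integer. That hypothesis enters only now, through the constant $\gamma(\alpha)$.

\begin{proof}[Proof of Theorem~\ref{thm:tv}\ref{tv:non}]
Suppose first that $r$ is large, $|D|\le r/10$ and $\delta\ge e^{-r}$. Each of the $k^2$ factors of $\gamma(\alpha)$ is half the difference between $D$ and an integer. Hence $|\gamma(\alpha)|\ge(\delta/2)^{k^2}\ge e^{-k^3}$. By Proposition~\ref{prop:riesz}\ref{riesz:det},
\[\RR(h\,\Xi\,U^\nu)=\gamma(\alpha)J+\RR(\mathcal E).\]
Since $J\ge2$ and $\ep\le2^{-k^4}$, Proposition~\ref{prop:error} gives $|\RR(\mathcal E)|\le\frac12e^{-k^3}J$. Therefore
\[|\RR(h\,\Xi\,U^\nu)|\ge\tfrac12e^{-k^3}J\ge\tfrac12\exp(2rk^7-7k^3).\]
On the other hand, $h\,\Xi\,U^\nu$ is a $(2k^6+\nu,e^{k^7})$-observable, and $k+2k^6+\nu\le3k^7$. Put $n_r=3k^7=384\,r^{980}$. Proposition~\ref{prop:obs}\ref{obs:bound} and the monotonicity of $\|\mu_n\|$ give
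\begin{equation}\label{eq:final}
\|\mu_{n_r}\|\ge\tfrac12\exp(2rk^7-7k^3-k^7)\ge\exp(rn_r/3).
\end{equation}

Now let $n$ be as in the theorem, and choose $r$ with $n_r\le n<n_{r+1}$. If $C$ is large enough, then $n\le2n_r$ and
\[r\ge n^{1/990}\ge C+10|D|+\log(1/\delta).\]
So \eqref{eq:final} applies, and $\log\|\mu_n\|\ge rn/6\ge n^{1.001}$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof-main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\ref{main:exist} For nonnegative integers $D$, existence and convergence were shown in \S\ref{sec:prelim}. Conversely, if a Gaussian cluster exists, then $\|\mu_n\|=1$ for all $n$ by Proposition~\ref{prop:tuples}. Proposition~\ref{prop:cycles} then forces $D$ to be a nonnegative integer.

\ref{main:signed} Suppose that such a measure $\mathbf P$ exists. Since $u^ne^{-u^\ep}\le(n/\ep)^{n/\ep}$ for $u\ge0$, Proposition~\ref{prop:tuples} gives $\log\|\mu_n\|=O(n\log n)$. This contradicts Theorem~\ref{thm:tv}\ref{tv:non}.

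\ref{main:diverge} For $N\in\mathscr{C}_m$, put
\[\iota(N)=\sum_{G\in\mathscr{C}_m,\ G\supseteq N}(-1)^{|E(G)|-|E(N)|}\,\tau(G)^{-\alpha}.\]
This number depends only on the isomorphism type of $N$. Every graph on the same vertices that contains a cone is a cone with the same root, so $\iota(\hat H)=\mu_{m-1}(H)$. Hence $\sum_{N\in\mathscr{C}_m}|\iota(N)|\ge\|\mu_{m-1}\|$.

Every connected spanning subgraph is a nucleus. So \eqref{eq:series} can be written as
\[a_m(\A)=\frac1{(m-1)!}\sum_{N\in\mathscr{C}_m\cap\A}\iota(N)+R_m,\]
where $R_m$ depends only on the members of $\A$ with fewer than $m$ vertices. We construct $\A$ by induction on $m$. At stage $m$ we include either all the $m$-vertex graphs with $\iota>0$ or all those with $\iota<0$. The two resulting values of $a_m(\A)$ differ by at least $\|\mu_{m-1}\|/(m-1)!$, so one of the choices gives
\[|a_m(\A)|\ge\frac{\|\mu_{m-1}\|}{2\,(m-1)!}.\]
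By Theorem~\ref{thm:tv}\ref{tv:non}, this exceeds $\exp(m^{1.0005})$ for large $m$. Consequently $\sum_ma_m(\A)x^{m-1}/(m!)^K$ has radius of convergence zero for every $K\ge0$.
\end{proof}

\begin{remark}
Divergence is the typical behavior. Give the set of classes its product topology. The inductive choice above can be started after any finite initial segment. So for each $M$, the classes with $|a_m(\A)|\ge\exp(m^{1.0005})$ for some $m\ge M$ form a dense open set. Thus $\mathsf{P}_\A$ diverges for a residual set of classes.
\end{remark}

The failure is not merely a defect of expanding in powers of $x$. Let $\mathcal H$ be a family of graphs on $[n]$ that is closed under isomorphism. Inclusion-exclusion applied to \eqref{eq:rule} assigns to the event that the full neighborhood of $o$ induces a graph in $\mathcal H$ the value
\begin{equation}\label{eq:nbhd}
\sum_{j\ge0}\frac{(-1)^j\,x^{n+j}\mu_n(\mathcal H)}{n!\,j!}=\frac{e^{-x}x^n}{n!}\,\mu_n(\mathcal H).
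\end{equation}
This series converges for all $x$ and $D$, and it gives the true probability when $D$ is a nonnegative integer.

\begin{cor}
If $D\notin\Z$, then for each fixed $x>0$ the formal probabilities \eqref{eq:nbhd} are unbounded both above and below.
\end{cor}

\begin{proof}
The families $\mathcal H^\pm=\{H:\pm\mu_n(H)>0\}$ satisfy $\mu_n(\mathcal H^\pm)=(1\pm\|\mu_n\|)/2$. Let $n\to\infty$ and apply Theorem~\ref{thm:tv}\ref{tv:non}.
\end{proof}

\section{Non-integer dimensions: future directions}\label{sec:future}

Nothing in this section is used above, and the conjecture is not proved here.

Elser's generating function $\mathsf F(x,y)$ for cluster sizes is obtained from \eqref{eq:series} by summing over all nuclei, with the weight $y^{|V(N)|}$ in place of $|V(N)|$. Its coefficients involve powers of the function $V$ from the proof of Proposition~\ref{prop:converge}. Like $U$, this function tests one additional vertex, and we expect it too to be very large at some Gram matrices of high rank. However, cluster size alone offers no substitute for the factor $\Xi$, so our method cannot exclude cancellation.

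\begin{conj}
If $D\notin\Z$, then the double series $\mathsf F(x,y)$ does not converge on any neighborhood of $(0,0)$.
\end{conj}

The series for the moments of the cluster size, whose coefficients are built from the Elser numbers of \cite{DHL}, involve further cancellation. They might converge even though the model they describe does not exist. If so, that would give a precise meaning to critical exponents in non-integer dimension.

\begin{prob}
For non-integer $D$, does the series for the mean cluster size have a positive radius of convergence?
\end{prob}

There is also a wide gap between our upper and lower bounds. For non-integer $D>0$, Theorem~\ref{thm:tv} and the trivial bound $\|\mu_n\|\le3^{\binom n2}$ place $\log\|\mu_n\|$ between $n^{1.001}$ and $n^2$ for large $n$. For half-integers $D>0$, Remark~\ref{rem:early} and Theorem~\ref{thm:tv} place the first negative value of $\mu_n$ between $n=D+1$ and a polynomial in $D$.

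\begin{prob}
Determine the growth rate of $\|\mu_n\|$, and the order of the smallest graph with a negative formal probability.
\end{prob}

\begin{thebibliography}{99}

\bibitem{BE} P.~Borwein and T.~Erd\'elyi, \emph{Polynomials and polynomial inequalities}, Graduate Texts in Mathematics 161, Springer, 1995.

\bibitem{Branden} P.~Br\"and\'en, \emph{Solutions to two problems on permanents}, Linear Algebra Appl. \textbf{436} (2012), 53--58.

\bibitem{CMMS} A.~Chakraborty, A.~Mondal, S.~Mukherjee, and K.~Saha, \emph{On Elser's conjecture and the topology of $U$-nucleus complex}, arXiv:2203.12525.

\bibitem{Deligne} P.~Deligne, \emph{Cat\'egories tensorielles}, Mosc. Math. J. \textbf{2} (2002), 227--248.

\bibitem{DH} M.~Dickson and M.~Heydenreich, \emph{Expansion of the critical intensity for the random connection model}, arXiv:2309.08830.

\bibitem{DHL} G.~Dorpalen-Barry, C.~Hettle, D.~C. Livingston, J.~L. Martin, G.~D. Nasr, J.~Vega, and H.~Whitlatch, \emph{A positivity phenomenon in Elser's Gaussian-cluster percolation model}, J. Combin. Theory Ser. A \textbf{179} (2021), 105364.

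\bibitem{Elser} V.~Elser, \emph{Gaussian-cluster models of percolation and self-avoiding walks}, J. Phys. A \textbf{17} (1984), 1515--1523.

\bibitem{FG} M.~E. Fisher and D.~S. Gaunt, \emph{Ising model and self-avoiding walks on hypercubical lattices and ``high-density'' expansions}, Phys. Rev. \textbf{133} (1964), A224--A239.

\bibitem{Gindikin} S.~G. Gindikin, \emph{Invariant generalized functions in homogeneous domains}, Funct. Anal. Appl. \textbf{9} (1975), 50--52.

\bibitem{Grinberg} D.~Grinberg, \emph{The Elser nuclei sum revisited}, arXiv:2009.11527.

\bibitem{HHLM} M.~Heydenreich, R.~van der Hofstad, G.~Last, and K.~Matzke, \emph{Lace expansion and mean-field behavior for the random connection model}, arXiv:1908.11356.

\bibitem{HRR} M.~Hogervorst, S.~Rychkov, and B.~C. van Rees, \emph{Unitarity violation at the Wilson--Fisher fixed point in $4-\epsilon$ dimensions}, Phys. Rev. D \textbf{93} (2016), 125025.

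\bibitem{LP} G.~Last and M.~Penrose, \emph{Lectures on the Poisson process}, Cambridge University Press, 2018.

\bibitem{Lovasz} L.~Lov\'asz, \emph{Large networks and graph limits}, American Mathematical Society, 2012.

\bibitem{Muirhead} R.~J. Muirhead, \emph{Aspects of multivariate statistical theory}, Wiley, 1982.

\bibitem{Schrijver} A.~Schrijver, \emph{Characterizing partition functions of the edge-coloring model by rank growth}, J. Combin. Theory Ser. A \textbf{136} (2015), 164--173.

\bibitem{SS} A.~D. Scott and A.~D. Sokal, \emph{Complete monotonicity for inverse powers of some combinatorially defined polynomials}, Acta Math. \textbf{213} (2014), 323--392.

\bibitem{Sokal} A.~D. Sokal, \emph{When is a Riesz distribution a complex measure?}, Bull. Soc. Math. France \textbf{139} (2011), 519--534.

\end{thebibliography}
\end{document}
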